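\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=purple, urlcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{A subexponential bound for Torga\v{s}ev's problem on graph inertia}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torga\v{s}ev asked how many positive adjacency eigenvalues a graph with $k$ negative eigenvalues can have. An equivalent problem, considered by Mohar, is to bound the order of a graph with $k$ non-positive eigenvalues. The known upper bounds are exponential in $k$. We show that both quantities are at most $\exp(O(k^{1/4}\log k))$. Hence every graph of order $n$ has $\Omega((\log n/\log\log n)^4)$ non-positive eigenvalues, whereas Ramsey's theorem gives $\Omega(\log n)$. The main step is a new bound on eigenvalue multiplicities: in a graph of order $n$ with $k$ negative eigenvalues, the eigenspace of any positive eigenvalue has codimension $\Omega(n/k^8)$.
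\end{abstract}

\noindent
\textbf{Keywords:} Inertia, Rank, Eigenvalue multiplicity, Hadamard product, Restricted invertibility

\noindent
\textbf{MSC2020:} 05C50, 15A18

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{eigenvalues} of a graph $G$ are those of its adjacency matrix $A(G)$, and they are always counted with multiplicity. We write $n^+(G)$, $n^0(G)$ and $n^-(G)$ for the numbers of eigenvalues that are positive, zero and negative, so that $\rank(G)=n^+(G)+n^-(G)$. For an integer $k\ge 1$, let
\[
P(k):=\max\{n^+(G): n^-(G)\le k\}\quad\text{and}\quad M(k):=\max\{|V(G)|: n^0(G)+n^-(G)\le k\}.
\]

Complete graphs show that $n^-$ cannot be bounded in terms of $n^+$. In contrast, Torga\v{s}ev \cite{Torgasev_1985, Torgasev_1992} proved that $P(k)$ is finite, and in 1992 he raised the following problem.

\begin{problem}[Torga\v{s}ev \cite{Torgasev_1992}]\label{prob:Torgasev}
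Estimate the growth of $P(k)$ as $k\to\infty$.
\end{problem}

Elphick, Kumar, Pragada and Spier \cite{EKPS} observed that $M(k)=P(k)+k$, so one may study either function. Charles, Farber, Johnson and Kennedy-Shaffer \cite{CFJK} studied $M(k)$ in connection with Laplacian eigenvalues. A graph with at most $k$ non-positive eigenvalues has no independent set of size $k+1$ and no clique of size $k+2$, and this gives their upper bound in terms of a Ramsey number.

\begin{theorem}[\cite{CFJK}]\label{thm:Ramsey}
For all $k\ge 1$, we have $M(k)<R(k+1,k+2)\le 4^k$.
\end{theorem}

Much slower growth was expected. Mohar asked whether $M(k)=O(k^2)$ (see \cite{EKPS, Mohammadian}), and Akbari, Elphick, Kumar, Pragada and Tang \cite{AEKPT} conjectured that $P(k)\le\binom{k+1}{2}$. The conjecture fails for a family of graphs from \cite{CFJK} (see also \cite{Chen_Li}), and Mohar's question was recently answered in the negative.

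\begin{theorem}[\cite{EKPS}]\label{thm:lower}
As $k\to\infty$, we have $P(k)=\Omega(k^{7/3})$.
\end{theorem}

The authors of \cite{EKPS} also report examples with exponent $8/3$, and they ask for the correct upper bound. To our knowledge, all earlier upper bounds are at least exponential in $k$, and the two existing approaches cannot do better. One goes through Ramsey numbers, which grow exponentially. The other bounds the order of graphs that have no twins and no isolated vertices \cite{Basso, Mohammadian, Torgasev_1985}, and there are such graphs with $n^-=k$ and order $2^{k+1}-2$ \cite{Kotlov_Lovasz, Mohammadian}. We prove that the true growth is far below exponential.

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
M(k)\le k^{(12+o(1))k^{1/4}}.
\]
The same bound holds for the rank of every graph with at most $k$ negative eigenvalues, and hence for $P(k)$.
\end{theorem}

Read in the other direction, this is a statement about the spectrum of an arbitrary graph.

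\begin{corollary}\label{cor:all_graphs}
There is a constant $c>0$ such that the following hold for all $n\ge 3$.
\begin{enumerate}
\item[$(i)$] Every graph of rank $n$ has at least $c(\log n/\log\log n)^4$ negative eigenvalues.
\item[$(ii)$] Every graph of order $n$ has at least $c(\log n/\log\log n)^4$ eigenvalues in each of the intervals $(-\infty,0]$ and $[-1,\infty)$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} also improves the application that motivated \cite{CFJK}. It is shown there that the $k$-th largest Laplacian eigenvalue of a graph is at least its $\ell$-th largest degree whenever $\ell>M(k-1)$. We can now take $\ell=\exp(O(k^{1/4}\log k))$.

The proof of Theorem \ref{thm:main} replaces the threshold $0$ by a positive threshold $j$. Using Hadamard powers, we show that a graph with at most $k$ eigenvalues in $(-\infty,j]$ has order $k^{O(1+\sqrt{k}/j)}$. We then show that the threshold can be raised from an integer $j$ to $j+1$ by passing to an induced subgraph whose order is smaller by a factor of only $k^{O(1)}$. The two costs balance when $j$ is of order $k^{1/4}$. The obstacle to raising the threshold is that almost all eigenvalues might be equal to $j+1$, and the next theorem deals with this.

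\begin{theorem}\label{thm:multiplicity}
There is an absolute constant $C$ with the following property. If $G$ is a graph of order $n$ with $n^-(G)\le k$, where $k\ge 1$, then for every real $\mu>0$,
\[
n\le Ck^8\,\rank\big(A(G)-\mu I\big).
\]
\end{theorem}

For comparison, Bell and Rowlinson \cite{Bell_Rowlinson} showed that $n=O(r^2)$, where $r=\rank(A(G)-\mu I)$ and $\mu\notin\{0,-1\}$. The bound in Theorem \ref{thm:multiplicity} is linear in $r$. Some power of $k$ is needed in it: for $k\ge4$, the Kneser graph $K(k+1,2)$ has order $\binom{k+1}{2}$ and $k$ negative eigenvalues, while $r=k+1$ for $\mu=1$.

Some of our tools come from earlier work. Hadamard products of the spectral parts of $A(G)$, together with the identity $A(G)\circ A(G)=A(G)$, are central to recent results on MaxCut and the least eigenvalue by R\"aty, Sudakov and Tomon \cite{RST}, by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, and by Yip \cite{Yip}. To raise the threshold, we combine the restricted invertibility theorem \cite{Bourgain_Tzafriri, Spielman_Srivastava} with a simple case of Smyth's method for bounding traces of algebraic integers \cite{Smyth}. The integrality of the product of the non-zero eigenvalues was already applied to inertia in \cite{AEKPT}.

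Section \ref{section:tools} collects the matrix theory that we need. In Section \ref{section:threshold} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:multiplicity}, which is proved in Section \ref{section:multiplicity}. Section \ref{section:conclusion} discusses the gap that remains.

\section{Tools from matrix theory}
\label{section:tools}

All matrices are real, all logarithms are natural, and all implied constants are absolute. We write $\|X\|$, $\|X\|_F$ and $\|X\|_1$ for the operator norm, the Frobenius norm and the trace norm (the sum of the singular values) of $X$. Recall that $\|XYZ\|_1\le\|X\|_F\|Y\|\|Z\|_F$. The submatrix of $X$ with rows $S$ and columns $T$ is $X_{S,T}$, and $X_S:=X_{S,S}$. The notation $X\succeq Y$ means that $X-Y$ is positive semidefinite. Splitting the spectral decomposition of a symmetric matrix $X$ by sign gives $X=X_+-X_-$ with $X_\pm\succeq 0$, and we put $|X|:=X_++X_-$.

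The Hadamard (entrywise) product is denoted by $X\circ Y$, and the $t$-th Hadamard power by $X^{\circ t}$. In particular, $X^{\circ 0}$ is the all-ones matrix $J$. The following facts are standard; see \cite{Horn_Johnson}.

\begin{lemma}\label{lemma:standard}
Let $X$ and $Y$ be symmetric matrices of the same order.
\begin{enumerate}
\item[$(i)$] For every real $\tau$, passing to a principal submatrix of $X$ does not increase the number of eigenvalues in $(-\infty,\tau)$, or the number in $(-\infty,\tau]$.
\item[$(ii)$] $X$ has a non-singular principal submatrix of order $\rank X$.
\item[$(iii)$] $\rank(X\circ Y)\le\rank X\cdot\rank Y$.
\item[$(iv)$] If $X\succeq0$ and $Y\succeq 0$, then $X\circ Y\succeq 0$.
\item[$(v)$] If $X\succeq0$ and its diagonal entries are at most $d$, then $\|X\circ Y\|\le d\|Y\|$.
\end{enumerate}
\end{lemma}

Here $(i)$ is interlacing, $(iv)$ is the Schur product theorem, and $(v)$ follows by applying $(iv)$ to $X$ and $\|Y\|I\pm Y$.

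We use the restricted invertibility theorem of Bourgain and Tzafriri \cite{Bourgain_Tzafriri} in the form proved by Spielman and Srivastava. The statement below is their theorem applied to the operator $W^{1/2}$ and the standard basis.

\begin{theorem}[{\cite[Theorem 2]{Spielman_Srivastava}}]\label{thm:restricted}
Let $W\succeq0$ be a non-zero matrix of order $n$, and let $0<\varepsilon<1$. There is a set $S$ of at least $\lfloor\varepsilon^2\tr W/\|W\|\rfloor$ indices such that every eigenvalue of $W_S$ is at least $(1-\varepsilon)^2\tr W/n$.
\end{theorem}

We also need the usual bound on the energy of a graph in terms of its negative inertia.

\begin{lemma}\label{lemma:energy}
Let $A$ be the adjacency matrix of a graph of order $n$ with at most $k$ negative eigenvalues. Then $A_+$ and $A_-$ have the same diagonal, and $\tr A_+=\tr A_-\le\sqrt{k}\,n$.
\end{lemma}

\begin{proof}
The diagonal of $A$ is zero. By the Cauchy--Schwarz inequality, $\tr A_-\le\sqrt{k}\,\|A_-\|_F\le\sqrt{k}\,\|A\|_F\le\sqrt{k}\,n$.
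\end{proof}

\section{Graphs with few small eigenvalues}
\label{section:threshold}

\subsection{Thresholds and proof of Theorem \ref{thm:main}}

For an integer $k\ge1$ and a real number $\tau\ge0$, we call a graph a \emph{$(k,\tau)$-graph} if it has at most $k$ eigenvalues in $(-\infty,\tau]$. By interlacing, this property passes to induced subgraphs. The maximum order of a $(k,0)$-graph is $M(k)$. The two halves of our argument are as follows.

\begin{theorem}\label{thm:high_threshold}
For $\tau>0$, every $(k,\tau)$-graph has order at most $4k(k+2)^{4\sqrt{k}/\tau}$.
\end{theorem}

\begin{theorem}\label{thm:raise}
There is an absolute constant $C_1$ such that, for every integer $j\ge0$, every $(k,j)$-graph of order $n$ contains an induced $(k,j+1)$-graph of order at least $n/(C_1k^9)$.
\end{theorem}

These are proved in the next two subsections. We first derive the main results from them.

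\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:raise} $j$ times to a $(k,0)$-graph, and then apply Theorem \ref{thm:high_threshold}. For every integer $j\ge1$, this gives
\[
M(k)\le (C_1k^9)^j\cdot 4k(k+2)^{4\sqrt{k}/j}.
\]
Taking $j=\lceil\frac23k^{1/4}\rceil$ yields $M(k)\le k^{(12+o(1))k^{1/4}}$.

Now let $n^-(G)\le k$. By Lemma \ref{lemma:standard}$(ii)$, $G$ has a non-singular induced subgraph of order $\rank(G)$. This is a $(k,0)$-graph by interlacing, so $\rank(G)\le M(k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all_graphs}]
Let $k$ be the number of negative eigenvalues in $(i)$, or the number of non-positive eigenvalues in $(ii)$. By Theorem \ref{thm:main}, $\log n=O(k^{1/4}\log(2k))$, and therefore $k=\Omega((\log n/\log\log n)^4)$. For the interval $[-1,\infty)$, note that the complement $\overline{G}$ of $G$ satisfies $A(\overline{G})=J-I-A(G)\succeq -I-A(G)$. So $G$ has at least as many eigenvalues in $[-1,\infty)$ as $\overline{G}$ has in $(-\infty,0]$.
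\end{proof}

\subsection{Hadamard powers and proof of Theorem \ref{thm:high_threshold}}

\begin{proof}[Proof of Theorem \ref{thm:high_threshold}]
Let $A$ be the adjacency matrix of a $(k,\tau)$-graph of order $n$, and put $\gamma:=2\sqrt{k}$. By Lemma \ref{lemma:energy}, the set $S:=\{x:(A_-)_{xx}\le\gamma\}$ has at least $n/2$ elements. Define $z\in\mathbb{R}^S$ by $z_x:=\sqrt{\gamma-(A_-)_{xx}}$, and let
\[
X:=(A_+)_S+zz^\top,\qquad Y:=(A_-)_S+zz^\top.
\]
Both matrices are positive semidefinite with all diagonal entries equal to $\gamma$. Moreover, $X=Y+A_S$ and $\rank Y\le k+1$.

Put $t:=\lceil2\gamma/\tau\rceil$ and
\[
K:=\sum_{i=0}^{t-1}\binom{t}{i}Y^{\circ i}\succeq0.
\]
The diagonal entries of $K$ have a common value $\kappa\ge t\gamma^{t-1}\ge2\gamma^t/\tau$. Each column of $K$ is an entrywise polynomial of degree at most $t-1$ in $k+1$ fixed vectors that span the column space of $Y$. Hence $\rank K\le(k+2)^{t-1}$.

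For $a\in\{0,1\}$ and real $y$, we have $(y+a)^t=y^t+a\sum_{i<t}\binom tiy^i$. Applied to each entry, this gives
\[
X^{\circ t}=Y^{\circ t}+K\circ A_S.
\]
The matrix $Z:=(A_S-\tau I)_-$ has rank at most $k$ and satisfies $A_S\succeq\tau I-Z$. By the Schur product theorem,
\[
X^{\circ t}\succeq K\circ A_S\succeq\tau\kappa I-K\circ Z\succeq 2\gamma^tI-K\circ Z.
\]
So $X^{\circ t}$ has at least $|S|-\rank(K\circ Z)$ eigenvalues that are at least $2\gamma^t$. As $X^{\circ t}$ is positive semidefinite with trace $\gamma^t|S|$, it has at most $|S|/2$ such eigenvalues. Therefore
\[
n\le2|S|\le4\rank(K\circ Z)\le4k(k+2)^{t-1},
\]
and $t-1<4\sqrt{k}/\tau$.
\end{proof}

\subsection{Integrality and proof of Theorem \ref{thm:raise}}

We first raise the threshold under the assumption that $j+1$ is not an eigenvalue.

\begin{lemma}\label{lemma:raise}
Let $j\ge0$ be an integer, and let $G$ be a $(k,j)$-graph of order $n$ that does not have $j+1$ as an eigenvalue. Then $G$ contains an induced $(k,j+1)$-graph of order at least $n/(10^8k)$.
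\end{lemma}

\begin{proof}
If $n<10^8k^2$, then any $\min\{n,k\}$ vertices will do. So assume that $n\ge10^8k^2$. Let $\theta_1,\dots,\theta_n$ be the eigenvalues of $B:=A(G)-jI$; none of them equals $1$. Up to sign, the product of the non-zero eigenvalues of the integer matrix $B(B-I)$ is a coefficient of its characteristic polynomial. Thus
\begin{equation}\label{eq:integrality}
\sum_{\theta_i\ne0}\log|\theta_i(\theta_i-1)|\ge0.
\end{equation}

Put $b:=10^4k$. We claim that for all positive $\theta\ne1$,
\begin{equation}\label{eq:auxiliary}
\log|\theta(\theta-1)|\le\min\{\theta,b\}-1.1+\frac{2\theta}{\sqrt b}.
\end{equation}
If $\theta<1$, the left side is at most $-\log4<-1.1$. If $1<\theta\le b$, the inequality $\log y\le y/2+\log2-1$ shows that it is at most
\[
2\log\left(\theta-\tfrac12\right)\le\theta-\tfrac52+2\log2<\theta-1.1.
\]
If $\theta>b$, it is at most $2\log\theta\le2\sqrt\theta\le2\theta/\sqrt b$. This proves \eqref{eq:auxiliary}.

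Let $W$ be obtained from $B_+$ by replacing each eigenvalue $\theta$ by $\min\{\theta,b\}$, keeping the eigenvectors. At least $n-k$ of the $\theta_i$ are positive, and by Lemma \ref{lemma:energy} their sum is at most $\sqrt k\,n$. At most $k$ of the $\theta_i$ are negative. The eigenvalues of $G$ have absolute value at most $n-1$ and one of them exceeds $j$, so each negative $\theta_i$ contributes at most $2\log(2n)$ to \eqref{eq:integrality}. Combining \eqref{eq:integrality} and \eqref{eq:auxiliary}, and using $k\le10^{-4}\sqrt n$, we get
\[
\tr W\ge1.1(n-k)-0.02n-2k\log(2n)\ge1.05n.
\]

Apply Theorem \ref{thm:restricted} with $\varepsilon=0.02$. Since $\|W\|\le b$ and $0.98^2\cdot1.05>1$, we obtain a set $S$ with
\[
|S|\ge\left\lfloor\frac{4n}{10^8k}\right\rfloor\ge\frac{n}{10^8k}
\]
such that $W_S-I$ is positive definite. Now $B\succeq W-B_-$, so $B_S-I$ is positive definite on the kernel of $(B_-)_S$. This kernel has codimension at most $k$, and so $S$ induces a $(k,j+1)$-graph.
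\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raise}]
Let $G$ be a $(k,j)$-graph of order $n$. Then $n^-(G)\le k$, so by Theorem \ref{thm:multiplicity} the matrix $A(G)-(j+1)I$ has rank at least $n/(Ck^8)$. By Lemma \ref{lemma:standard}$(ii)$, some induced subgraph of order at least $n/(Ck^8)$ does not have $j+1$ as an eigenvalue. Apply Lemma \ref{lemma:raise} to this subgraph.
\end{proof}

\section{Positive eigenvalues with large multiplicity}
\label{section:multiplicity}

It remains to prove Theorem \ref{thm:multiplicity}. The matrix $B:=A(G)-\mu I$ satisfies
\begin{equation}\label{eq:quadratic}
B\circ B=B+(\mu^2+\mu)I.
\end{equation}
In outline, suppose that $\rank B$ is much smaller than $n$. We construct a weight matrix $K\succeq0$ and compute $K\circ B\circ B$ in two ways, ignoring errors of low rank or small trace norm. Identity \eqref{eq:quadratic} gives a matrix of small operator norm with large positive trace. A computation in a tensor product gives a matrix of small operator norm with non-positive trace. Such errors are too small to account for the difference.

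\subsection{A weight matrix}

Replace $G$ by the subgraph induced on a non-empty set $T$ that maximizes $|T|/\rank B_T$. The denominator is positive because the diagonal entries of $B$ equal $-\mu$. The new graph still has at most $k$ negative eigenvalues, and it suffices to prove the theorem for it. Writing
\[
r:=\rank B,\qquad m:=\frac nr,\qquad d:=8\sqrt k,
\]
we may thus assume that
\begin{equation}\label{eq:dense}
|T|\le m\cdot\rank B_T\quad\text{for all }T\subseteq V(G).
\end{equation}
Our goal is $m=O(k^8)$, so we may also assume that $m>2$. Then $\mu$ is an eigenvalue of $G$ with multiplicity greater than $n/2$. Its algebraic conjugates are eigenvalues with the same multiplicity, so $\mu$ is an integer. By Lemma \ref{lemma:energy}, $\mu n/2\le\sqrt k\,n$. Hence
\[
1\le\mu\le d/4\qquad\text{and}\qquad\tr|B|\le2\sqrt k\,n+\mu n\le dn/2.
\]
In particular, the set $S:=\{x:|B|_{xx}\le d\}$ has at least $n/2$ elements.

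Split the spectral decomposition of $B$ according to the intervals $(0,\infty)$, $(-\infty,-\mu)$ and $[-\mu,0)$, and restrict the three parts to $S$. This gives positive semidefinite matrices $U$, $Y$ and $E$, respectively, with
\[
B_S=U-Y-E\qquad\text{and}\qquad W:=|B|_S=U+Y+E.
\]
The eigenvalues of $B$ below $-\mu$ correspond to the negative eigenvalues of $G$. Therefore
\begin{equation}\label{eq:parts}
\rank U\le\rank W\le r,\qquad\rank Y\le k,\qquad\|E\|\le\mu,\qquad\tr E\le\mu r,
\end{equation}
and all diagonal entries of $W$ are at most $d$.

The next lemma uses the integrality of $B$ to show that a substantial part of the trace of $W$ survives when its eigenvalues are capped at $dm$.

\begin{lemma}\label{lemma:weight}
There is a matrix $K$ such that $0\preceq K\preceq W$, $\|K\|\le dm$ and $\tr K\ge n/(120d)$.
\end{lemma}

\begin{proof}
Put $p:=\lceil r/4\rceil$. Suppose that $i<p$ linearly independent rows of $B_S$ have been chosen, and let $T\subseteq S$ index the rows in their span. Then $\rank B_T\le i<r/4$, so $|T|<n/4$ by \eqref{eq:dense}. This leaves at least $n/4$ choices for a further independent row. It follows that at least $(n/4)^p/p!$ subsets $T\subseteq S$ of size $p$ index linearly independent rows of $B_S$.

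For each such $T$, there is a set $T'\subseteq S$ of size $p$ such that $\det B_{T,T'}$ is a non-zero integer. Write $B=|B|^{1/2}O|B|^{1/2}$ with $O$ orthogonal. The Cauchy--Binet formula and the Cauchy--Schwarz inequality, followed by Hadamard's determinant inequality, give
\[
1\le(\det B_{T,T'})^2\le\det W_T\cdot\det W_{T'}\le d^p\det W_T.
\]
Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $W$, of which at most $r$ are non-zero. Their $p$-th elementary symmetric function is the sum of the principal $p\times p$ minors of $W$, all of which are non-negative. Thus
\[
\frac{r^p}{p!}\,\theta_1\cdots\theta_p\ge\sum_{|T|=p}\det W_T\ge\frac1{p!}\left(\frac n{4d}\right)^p,
\]
that is, $\theta_1\cdots\theta_p\ge(m/(4d))^p$.

Let $K$ be obtained from $W$ by replacing each eigenvalue $\theta$ by $\min\{\theta,dm\}$. The first two assertions are clear. For the third, note that $\min\{\theta,dm\}\ge\theta e^{-\theta/(dm)}$ for $\theta\ge0$, and that $\tr W/(dm)\le r/2\le2p$. By the AM--GM inequality,
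\[
\tr K\ge p\left(\prod_{i=1}^p\min\{\theta_i,dm\}\right)^{1/p}\ge\frac{pm}{4e^2d}\ge\frac n{120d}.\qedhere
\]
\end{proof}

We fix such a matrix $K$. Since $0\preceq K\preceq W$, it has rank at most $r$ and diagonal entries at most $d$.

\begin{lemma}\label{lemma:few_large}
The matrix $K\circ U$ has at most $2kr$ eigenvalues greater than $2d^2$.
\end{lemma}

\begin{proof}
By the Schur product theorem and \eqref{eq:quadratic},
\begin{align*}
K\circ U\preceq W\circ W&=B_S\circ B_S+4U\circ(Y+E)\\
&=\big(B_S+4U\circ Y\big)+\big((\mu^2+\mu)I+4U\circ E\big).
\end{align*}
By \eqref{eq:parts} and Lemma \ref{lemma:standard}, the first bracket has rank at most $r+kr\le2kr$, and the second has operator norm at most $\mu^2+\mu+4d\mu\le2d^2$.
\end{proof}

\subsection{Tensor products and proof of Theorem \ref{thm:multiplicity}}

Choose vectors $w_x\in\cK$, $u_x\in\cU$ and $v_x\in\cY$ $(x\in S)$ in Euclidean spaces, with Gram matrices $K$, $U$ and $Y$, respectively, and with $\dim\cK\le r$ and $\dim\cY\le k$. Let $\cE:=\cU\oplus\cY$ be the orthogonal direct sum and let $a_x:=u_x+v_x$, so that $\|a_x\|^2\le d$. Let $\sigma$ be the operator on $\cE$ that acts as $1$ on $\cU$ and as $-1$ on $\cY$. The matrix
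\[
D:=U-Y=B_S+E
\]
has entries $D_{xy}=\langle a_x,\sigma a_y\rangle$. Since $\|E\|\le\mu$, we have
\begin{equation}\label{eq:diagonal}
D_{xx}=E_{xx}-\mu\le0\quad\text{for all }x\in S.
\end{equation}

Operators on some factors of a tensor product are always extended by the identity on the other factors. Consider the operator
\[
\rho:=\sum_{x\in S}(w_x\otimes u_x)(w_x\otimes u_x)^\top
\]
on $\cK\otimes\cE$. It vanishes on $\cK\otimes\cY$ and has the same non-zero eigenvalues as $K\circ U$. Let $\Pi$ be the orthogonal projection onto the sum of $\cK\otimes\cY$ and the eigenspaces of $\rho$ with eigenvalue greater than $2d^2$, and put $Q:=I-\Pi$. By Lemma \ref{lemma:few_large},
\[
\rank\Pi\le3kr.
\]
The range of $Q$ lies in $\cK\otimes\cU$. Hence $\sigma Q=Q\sigma=Q$, and $\sigma$ commutes with $\Pi$.

Let $H$ be the Gram matrix of the vectors $\xi_x:=Q(w_x\otimes a_x)$. We have $\sum_x\xi_x\xi_x^\top=Q\rho Q$ and $\sigma=Q+\sigma\Pi$, so
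\begin{equation}\label{eq:first_order}
\|H\|\le2d^2\qquad\text{and}\qquad K\circ D=H+L,\quad\text{where }\rank L\le3kr.
\end{equation}

We now pass to $\cK\otimes\cE\otimes\cE$ and the vectors $\psi_x:=w_x\otimes a_x\otimes a_x$. For $i\in\{1,2\}$, let $\Pi_i$ and $Q_i$ denote $\Pi$ and $Q$ acting on $\cK$ and the $i$-th copy of $\cE$, and let $\sigma_i$ denote $\sigma$ acting on that copy. Each $\sigma_i$ commutes with all of these operators, although $\Pi_1$ and $\Pi_2$ need not commute with each other. Define matrices $F$ and $Z$ by
\[
F_{xy}:=\langle\psi_x,\sigma_1\sigma_2\Pi_1\Pi_2\psi_y\rangle,\qquad Z_{xy}:=\langle Q_1\psi_x,Q_2\psi_y\rangle.
\]
Multiplying the identity $I=\Pi_1\Pi_2+Q_1+Q_2-Q_1Q_2$ by $\sigma_1\sigma_2$ gives
\[
\sigma_1\sigma_2=\sigma_1\sigma_2\Pi_1\Pi_2+Q_1\sigma_2+Q_2\sigma_1-Q_1Q_2.
\]
Evaluating both sides between $\psi_x$ and $\psi_y$, we obtain
\begin{equation}\label{eq:second_order}
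K\circ D\circ D=F+2H\circ D-Z.
\end{equation}
The next two lemmas describe $Z$ and $F$.

\begin{lemma}\label{lemma:Z}
We have $\|Z\|\le2d^3$ and $\tr Z\ge0$.
\end{lemma}

\begin{proof}
For each $i\in\{1,2\}$, the Gram matrix of the vectors $Q_i\psi_x$ is $H\circ(U+Y)$. Thus $\|Z\|\le\|H\circ(U+Y)\|\le d\|H\|\le2d^3$.

Fix $x\in S$ and write $\xi_x=\sum_\ell f_\ell\otimes\zeta_\ell$, where $(f_\ell)$ is an orthonormal basis of $\cK$ and $\zeta_\ell\in\cE$. Then
\[
Q_1\psi_x=\sum_\ell f_\ell\otimes\zeta_\ell\otimes a_x\qquad\text{and}\qquad Q_2\psi_x=\sum_\ell f_\ell\otimes a_x\otimes\zeta_\ell,
\]
so $Z_{xx}=\sum_\ell\langle\zeta_\ell,a_x\rangle^2\ge0$.
\end{proof}

The following lemma is modelled on Pl\"unnecke's inequality for sumsets (see \cite[Chapter 6]{Tao_Vu}). With one copy of $\cE$, the projection $\Pi$ has rank $O(kr)$. The lemma says that, up to a small error, a second copy costs only a further polynomial factor in $k$.

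\begin{lemma}\label{lemma:F}
We can write $F=F_0+F_1$, where $\rank F_0=O(k^6r)$ and $\|F_1\|_1\le\tr K$.
\end{lemma}

\begin{proof}
Write $\Pi=\sum_{i,j}\Pi^{ij}\otimes e_ie_j^\top$, where $(e_i)$ is an orthonormal basis of $\cE$ and the $\Pi^{ij}$ are operators on $\cK$. The partial trace $\Gamma:=\sum_i\Pi^{ii}$ is positive semidefinite, and $\tr\Gamma=\rank\Pi\le3kr$. Put $h:=720kd^4$. Let $\Theta$ be the orthogonal projection of $\cK$ onto the sum of the eigenspaces of $\Gamma$ with eigenvalue greater than $h$, and let $\Theta':=I-\Theta$. As an operator on $\cK$, the projection $\Theta$ has rank at most $3kr/h$.

Let $\Psi$ be the matrix with columns $\psi_x$ $(x\in S)$. Inserting $\Theta+\Theta'$ between $\Pi_1$ and $\Pi_2$, we get $F=F'+F''$, where
\[
F':=(\Theta\Pi_1\Psi)^\top\sigma_1\sigma_2(\Theta\Pi_2\Psi),\qquad F'':=\Psi^\top\sigma_1\sigma_2(\Pi_1\Theta'\Pi_2)\Psi.
\]

We first show that $F'$ has small trace norm. We have $\Pi(w_x\otimes a_x)=\Pi(w_x\otimes u_x)+w_x\otimes v_x$. The two summands lie in the orthogonal subspaces $\cK\otimes\cU$ and $\cK\otimes\cY$, and $\Theta$ preserves both. Also $\Pi\rho\Pi\preceq\rho$, because $\Pi$ commutes with $\rho$. Therefore
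\begin{align*}
\sum_x\|\Theta\Pi(w_x\otimes a_x)\|^2
&=\tr(\Theta\Pi\rho\Pi)+\sum_x\|\Theta w_x\|^2\|v_x\|^2\\
&\le\sum_x\|\Theta w_x\|^2\big(\|u_x\|^2+\|v_x\|^2\big)
\le d\cdot\|K\|\cdot\frac{3kr}{h}\le\frac{3kd^2n}{h}.
\end{align*}
Here we used that $\sum_xw_xw_x^\top$ has operator norm $\|K\|\le dm$. It follows that $\|\Theta\Pi_i\Psi\|_F^2\le3kd^3n/h$ for $i\in\{1,2\}$. By Lemma \ref{lemma:weight},
\[
\|F'\|_1\le\frac{3kd^3n}{h}=\frac{n}{240d}\le\frac12\tr K.
\]

For $F''$, we compute
\[
\|\Pi_1\Theta'\Pi_2\|_F^2=\tr(\Theta'\Pi_1\Theta'\Pi_2)=\sum_{i,j}\tr(\Theta'\Pi^{ii}\Theta'\Pi^{jj})=\tr(\Theta'\Gamma\Theta'\Gamma)\le h\tr\Gamma\le3khr.
\]
So $\Pi_1\Theta'\Pi_2$ has at most $12d^4khr=O(k^6r)$ singular values greater than $1/(2d^2)$. By the singular value decomposition, $\Pi_1\Theta'\Pi_2=R_0+R_1$ with $\rank R_0=O(k^6r)$ and $\|R_1\|\le1/(2d^2)$. Since $\|\Psi\|_F^2=\sum_xK_{xx}\|a_x\|^4\le d^2\tr K$, we have
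\[
\|\Psi^\top\sigma_1\sigma_2R_1\Psi\|_1\le\frac12\tr K.
\]
Take $F_0:=\Psi^\top\sigma_1\sigma_2R_0\Psi$ and $F_1:=F'+\Psi^\top\sigma_1\sigma_2R_1\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiplicity}]
Substituting $B_S=D-E$ into \eqref{eq:quadratic} gives
\[
D\circ D=D+(\mu^2+\mu)I+E\circ(2D-E-J).
\]
Take the Hadamard product with $K$ and use \eqref{eq:first_order}. With $\Delta:=K\circ E\circ(2D-E-J)$, we get
\[
K\circ D\circ D=H+L+(\mu^2+\mu)K\circ I+\Delta.
\]
Comparing this with \eqref{eq:second_order}, we arrive at
\begin{equation}\label{eq:N}
N:=(\mu^2+\mu)K\circ I+H-2H\circ D+Z=(F_0-L)+(F_1-\Delta).
\end{equation}

Consider the first expression for $N$. We have $H\succeq0$, so \eqref{eq:diagonal} gives $\tr(H\circ D)\le0$. Together with Lemma \ref{lemma:Z} and $\mu\ge1$, this shows that
\[
\tr N\ge2\tr K.
\]
Moreover, $\|H\circ D\|\le\|H\circ U\|+\|H\circ Y\|\le4d^3$, and hence $\|N\|\le d^3+2d^2+8d^3+2d^3\le12d^3$.

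Now consider the second expression. As $D=U-Y$, the matrix $\Delta$ is a signed sum of positive semidefinite matrices. By the triangle inequality and \eqref{eq:parts},
\[
\|\Delta\|_1\le\tr\big(K\circ E\circ(2U+2Y+E+J)\big)\le d(2d+1)\mu r\le d^3r.
\]
Let $R$ be the orthogonal projection onto the column space of $F_0-L$. By \eqref{eq:first_order} and Lemma \ref{lemma:F}, $\rank R=O(k^6r)$. Then \eqref{eq:N} gives
\[
\tr N=\tr(RN)+\tr\big((I-R)(F_1-\Delta)\big)\le12d^3\rank R+\tr K+d^3r.
\]

The two estimates for $\tr N$ imply that $\tr K=O(k^6d^3r)$. By Lemma \ref{lemma:weight},
\[
n\le120d\,\tr K=O(k^6d^4r)=O(k^8r).\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{section:conclusion}

Theorem \ref{thm:main} rules out exponential growth in Problem \ref{prob:Torgasev}. It does not determine the order of $P(k)$, and it does not answer the question in \cite{AEKPT, EKPS} of whether a polynomial bound holds. We can, however, say how far the construction behind Theorem \ref{thm:lower} could go.

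Following \cite{EKPS}, a multilinear polynomial $f\in\mathbb{Z}[x_1,\dots,x_q]$ is \emph{$(q,s)$-admissible} if it maps $\{0,1\}^q$ into $\{0,1\}$, vanishes at $(1,\dots,1)$, has a positive coefficient at $x_1\cdots x_q$, and the largest degree of a monomial with a negative coefficient is $s$. For large $m$, such a polynomial yields a non-singular graph of order $m^q$ with at least $(m-1)^s$ and at most $O_{q,s}(m^s)$ negative eigenvalues. The symmetrization argument used for the degree of Boolean functions \cite{Nisan_Szegedy} adapts to this setting.

\begin{proposition}\label{prop:admissible}
If a $(q,s)$-admissible polynomial exists, then $q<5s^2$.
\end{proposition}

\begin{proof}
Let $f$ be $(q,s)$-admissible and put $\varphi(x):=f(x,\dots,x)$. For $x\in[0,1]$, the value $\varphi(x)$ is a weighted average of the values of $f$ on $\{0,1\}^q$, so it lies in $[0,1]$. Also $\varphi(1)=0$, the coefficients of $\varphi$ in degrees greater than $s$ are non-negative, and the coefficient in degree $q>s$ is at least $1$.

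Define $\theta>0$ by $\cosh(2s\theta)=2$, and let $b:=(\cosh\theta)^{-2}$ and $z_i:=\frac b2(1+\cos\frac{i\pi}s)$ for $0\le i\le s$. Let $\Lambda(g)=\sum_i\ell_ig(z_i)$ be the value at $1$ of the polynomial of degree at most $s$ that interpolates $g$ at these points. The weight $\ell_i$ has sign $(-1)^i$. Taking $g=1$ and $g(x)=T_s(2x/b-1)$, where $T_s$ is the Chebyshev polynomial, we find that $\sum_i\ell_i=1$ and $\sum_i|\ell_i|=T_s(\cosh2\theta)=2$. So the positive weights sum to $3/2$ and the negative weights sum to $-1/2$.

By the error formula for interpolation, $1-\Lambda(x^t)$ is zero for $t\le s$ and non-negative for $t>s$. Hence
\[
\frac12\ge\varphi(1)-\Lambda(\varphi)\ge1-\Lambda(x^q)\ge1-\frac32\,b^q.
\]
Thus $3\ge(\cosh\theta)^{2q}\ge1+q\theta^2$. Since $\theta>0.65/s$, we get $q<5s^2$.
\end{proof}

Consequently, a graph with $k$ negative eigenvalues obtained in this way has order $\exp(O(\log^2k))$. Graphs whose order is close to the bound in Theorem \ref{thm:main} would need a different construction, and we think it more likely that the upper bound can be lowered.

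\begin{problem}
Is there a constant $c$ such that $P(k)\le\exp((\log k)^c)$ for all large $k$?
\end{problem}

By Theorem \ref{thm:high_threshold}, a positive answer would follow if, for $j\ge1$, the threshold in Theorem \ref{thm:raise} could be raised from $j$ to $2j$ at a cost polynomial in $k$.

\end{document}
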